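\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}

\title{Reineke's conjecture and total slope stability for quivers of type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a quiver of type $D_n$ and $r$ a positive linear form on its Grothendieck group.
We decide, by an explicit criterion, whether some slope function $\theta/r$ makes every indecomposable representation of $Q$ stable.
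For $r=\dim$, this determines the orientations of $D_n$ that satisfy Reineke's conjecture, for all $n$.
Their proportion among all orientations tends to $1/2$.
\end{abstract}
\maketitle
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Reineke's conjecture}

Let $Q$ be a Dynkin quiver and $K$ the real Grothendieck group of its representations, with basis the classes $e_x$ of the simples.
A \emph{weight} is a linear form $r$ on $K$ with all $r(e_x)>0$.
Every linear form $\theta$ then gives a slope $\mu=\theta/r$.
It is \emph{totally stable} if all indecomposable representations are $\mu$-stable.
We call $r$ \emph{admissible} if $\theta/r$ is totally stable for some $\theta$.

In his work on Harder--Narasimhan strata and quantum groups, Reineke conjectured that the standard weight $r=\dim$ is always admissible \cite[Conj.~7.1]{Re}.
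This is true in type A \cite{AI,HH}, where in fact every weight is admissible \cite{Ki}.
It is false in general \cite{Ma,DGK}, which leaves the problem of finding the quivers for which it holds.

Type E contains finitely many quivers, and Diaz, Gilbert and Kinser examined them by computer \cite{DGK}.
The remaining infinite family is type D.
There they report that the conjecture holds for $n\le8$ and fails for certain orientations of each $D_n$ with $n\ge9$.
We solve the problem in type D for all ranks, all orientations and all weights.
We prove nothing new in type E.

\subsection{Admissible weights}\label{sec:intro2}

Let $n\ge4$ and let $Q$ be an orientation of
\[
\begin{tikzcd}[column sep=20,row sep=2]
a\ar[dr,no head]\\
&2\ar[r,no head]&3\ar[r,no head]&\cdots\ar[r,no head]&n-1.\\
b\ar[ur,no head]
\end{tikzcd}
\]
For $2\le k\le n-2$, put $\eps_k=1$ if $k\to k+1$ and $\eps_k=-1$ if $k\leftarrow k+1$.
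We use the following basis of $K$:
\[
v_0=\tfrac12(e_a-e_b),\qquad v_1=\tfrac12(e_a+e_b),\qquad v_k=v_{k-1}+e_k\quad(2\le k\le n-1).
\]
Up to exchanging the names $a$ and $b$, the fork has one of three shapes. Each shape determines two vectors $y$ and $p$:
\begin{equation}\label{eq:fork}
\begin{array}{llll}
\text{parallel:}& a\to2\leftarrow b,& y=v_1,& p=v_0;\\
\text{parallel:}& a\leftarrow2\to b,& y=-v_1,& p=v_0;\\
\text{serial:}& a\to2\to b,& y=v_0,& p=v_1.
\end{array}
\end{equation}
The \emph{datum} $(X,\ell)$ of a weight $r$ is given by
\begin{equation}\label{eq:datum}
N=r(v_{n-1}),\qquad
X=\{-N,\,r(y),\,N\}\cup\{\eps_k r(v_k)\mid 2\le k\le n-2\},\qquad \ell=|r(p)|.
\end{equation}
A \emph{step} is an interval $[s,t]$ between consecutive points of $X$.
It is a \emph{left} step if $s+t<0$ and a \emph{right} step if $s+t>0$.
It is \emph{critical} if
\begin{equation}\label{eq:critical}
t-s\le \ell\Big(2-\frac{|s+t|}{N}\Big).
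\end{equation}

\begin{theorem}\label{thm:main}
Let $Q$ be a quiver of type $D_n$ and $r$ a weight.
\begin{itemize}
\item If no step is critical, then $r$ is admissible.
\item If some left step and some right step are critical, then $r$ is not admissible.
\item Otherwise, replace $X$ by $-X$ if necessary, so that all critical steps are right steps.
Then $r$ is admissible if and only if
\[H(-N)+H(N)>0,\]
where $H(\pm N)$ are the explicit products \eqref{eq:product}.
\end{itemize}
\end{theorem}

For fixed $r$, total stability is a system of linear inequalities on a concave function with corners at $X$.
We construct one extremal function $H$ and show that every solution is bounded at $\pm N$ by a positive multiple of $H$.
This reduces the whole system to a single inequality.

For the standard weight, the critical steps can be read off from the quiver.
Call $j$, with $3\le j\le n-2$, a \emph{transit vertex} if it is neither a sink nor a source.
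It is \emph{outward} if $\eps_{j-1}=\eps_j=1$ and \emph{inward} if $\eps_{j-1}=\eps_j=-1$.

\begin{theorem}\label{thm:Reineke}
Reineke's conjecture holds for every quiver of type $D_n$ with a parallel fork.
For a serial fork, consider the transit vertices $j\le n/2$.
\begin{itemize}
\item If there are none, then the conjecture holds.
\item If one is outward and another is inward, then it fails.
\item If there is at least one and all have the same direction, then it holds if and only if $H(1-n)+H(n-1)>0$.
\end{itemize}
\end{theorem}

For instance, the conjecture holds for the serial fork with tail $2\to3\to\cdots\to n-1$ exactly when $n\le15$ (Example~\ref{ex:linear}).
For large $n$, it fails for almost all serial forks.

\begin{corollary}\label{cor:count}
Let $R_n$ be the number of orientations of $D_n$ that satisfy Reineke's conjecture. For $n\ge57$,
\[
2^{\lceil n/2\rceil}\le R_n-2^{n-2}\le 2^{(3n+5)/4}.
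\]
Hence their proportion among all $2^{n-1}$ orientations is $\frac12+O(2^{-n/4})$.
\end{corollary}

We also show that, in contrast with type A, every orientation of $D_n$ with $n\ge7$ has weights that are not admissible (Corollary~\ref{cor:weights}).

The closest earlier work is the following.
\begin{itemize}
\item Qiu \cite{Q} studied the variant of the conjecture in which $r$ may be chosen freely.
Chang, Qiu and Zhang \cite{CQZ} proved it, so every Dynkin quiver has some admissible weight.
Our question is whether a prescribed weight is admissible.
\item Diaz, Gilbert and Kinser \cite{DGK} reduced total stability to the almost split sequences with indecomposable middle term.
We use their result as Theorem~\ref{thm:DGK}.
\item Convex polygons describe total stability in type A \cite{BGMS}.
In type D, Qiu and Zhang \cite{QZ} describe it by centrally symmetric polygons with two punctures; see also \cite{CQZ}.
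Proposition~\ref{pp:polygon} is that model in our coordinates, and we include a proof.
The new part of this paper is the solution of the resulting inequalities when one coordinate of each vertex and puncture is prescribed (Sections~\ref{sec:general} and~\ref{sec:standard}).
\end{itemize}

%=========================================================
\section{Preliminaries}
%=========================================================

Representations are finite dimensional over an arbitrary field, and $[V]\in K$ is the class of $V$.
We write $P_x$ and $I_x$ for the indecomposable projective and injective at a vertex $x$.

\subsection{Total stability}

A non-zero representation $V$ is \emph{stable} if $\mu(W)<\mu(V)$ for all $0\ne W\subsetneq V$.
If $V\to V'$ is a non-zero non-invertible map between stable representations, then $\mu(V)<\mu(V')$, as one sees by comparing both slopes with that of the image.
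Put
\[
\omega(\alpha,\beta)=r(\alpha)\theta(\beta)-\theta(\alpha)r(\beta),\qquad \alpha,\beta\in K.
\]
Then $\mu(V)<\mu(V')$ if and only if $\omega([V],[V'])>0$.

\begin{theorem}[{\cite[Thm.~1.1]{DGK}}]\label{thm:DGK}
A slope $\mu$ on a Dynkin quiver is totally stable if and only if $\mu(\tau V)<\mu(V)$ for every almost split sequence $0\to\tau V\to E\to V\to0$ with $E$ indecomposable.
\end{theorem}

We use these standard facts about Dynkin quivers; see \cite{ASS,BGP,Ha}.
\begin{itemize}
\item The classes of the indecomposables are the positive roots.
\item The Coxeter transformation $\Phi$ is the product of all simple reflections $\sigma_x$, where $\sigma_{x'}$ is applied before $\sigma_x$ whenever $x\to x'$.
One has $\Phi[V]=[\tau V]$ for $V$ indecomposable and not projective, and $\Phi[P_x]=-[I_x]$.
\item Every indecomposable has the form $\tau^{-k}P_x$.
If $k>0$, the number of indecomposable summands in the middle of the almost split sequence ending at it is the valency of $x$.
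\end{itemize}

\subsection{The Coxeter transformation in type D}

From now on, $Q$ is as in Section~\ref{sec:intro2}.
The roots are the vectors $\pm v_i\pm v_j$ with $i\ne j$.
The simple reflections act by
\[
\sigma_a\colon v_0\leftrightarrow -v_1,\qquad
\sigma_b\colon v_0\leftrightarrow v_1,\qquad
\sigma_k\colon v_{k-1}\leftrightarrow v_k\quad(2\le k\le n-1),
\]
and fix the other basis vectors.
A weight is the same as a choice of real numbers
\begin{equation}\label{eq:weight}
|r(v_0)|<r(v_1)<r(v_2)<\cdots<r(v_{n-1}).
\end{equation}
Let $y_0,\dots,y_{n-1}$ be the list consisting of, in this order,
\begin{itemize}
\item $-v_{n-1}$, followed by the $-v_k$ with $\eps_k=-1$, for decreasing $k$;
\item the vector $y$ of \eqref{eq:fork};
\item the $v_k$ with $\eps_k=1$, for increasing $k$, followed by $v_{n-1}$.
\end{itemize}
By \eqref{eq:weight}, the numbers $r(y_0)<\cdots<r(y_{n-1})$ are the points of $X$.

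\begin{lemma}\label{lem:Coxeter}
We have $\Phi y_{i-1}=y_i$ for $1\le i\le n-1$, and $\Phi p=-p$.
\end{lemma}
\begin{proof}
We follow a basis vector through the successive reflections.
For $2\le k\le n-2$, only $\sigma_k$ and $\sigma_{k+1}$ move $v_k$, and $\sigma_{k+1}$ comes first exactly when $\eps_k=1$.
Only $\sigma_{n-1}$ moves $v_{n-1}$.

So $v_k$ starts by moving up if $\eps_k=1$. It starts by moving down if $\eps_k=-1$ or $k=n-1$.
A vector moving up stops at the next index $l$ with $\eps_l=1$ or $l=n-1$.
A vector moving down stops at the next index $l\ge2$ with $\eps_l=-1$. If there is no such index, $\sigma_2$ turns it into $v_1$.
This proves $\Phi y_{i-1}=y_i$ whenever neither vector is $y$.

Three things remain to be checked.
The reflections after $\sigma_2$ must send $v_1$ to $-y$.
Those before $\sigma_2$ must send $y$ to $v_1$, which then moves up.
Finally we need $\Phi p=-p$.
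For a parallel fork all three follow because $\sigma_a\sigma_b$ negates $v_0$ and $v_1$. It is applied after $\sigma_2$ when $y=v_1$, and before $\sigma_2$ when $y=-v_1$.
For a serial fork the order is $\sigma_b,\sigma_2,\sigma_a$, and we have $\sigma_av_1=-v_0$, $\sigma_bv_0=v_1$ and $\sigma_a\sigma_2\sigma_bv_1=-v_1$.
\end{proof}

%=========================================================
\section{Data and roofs: the linear inequalities}
%=========================================================
\subsection{The polygon}

\begin{proposition}[cf.\ \cite{QZ,CQZ}]\label{pp:polygon}
The slope $\theta/r$ is totally stable if and only if
\begin{align}
\omega(y_{i+1}-y_i,\;y_i-y_{i-1})&>0\qquad(1\le i\le n-2),\label{eq:tail}\\
\omega(y_i\mp p,\;y_{i-1}\pm p)&>0\qquad(1\le i\le n-1).\label{eq:forkineq}
\end{align}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Coxeter}, each inequality has the form $\omega(\Phi\alpha,\alpha)>0$ for a root $\alpha$. This condition does not change when $\alpha$ is replaced by $-\alpha$.

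Suppose that $\mu$ is totally stable, and let $\alpha=[V]$ with $V$ indecomposable.
If $V$ is not projective, there is a path of irreducible maps from $\tau V$ to $V$, so $\omega(\Phi\alpha,\alpha)>0$.
If $V=P_x$, there is a non-zero non-invertible map $P_x\to I_x$, so $\omega(\Phi\alpha,\alpha)=\omega([P_x],[I_x])>0$.

Conversely, assume the inequalities. Let $V$ be the end term of an almost split sequence with indecomposable middle term.
Then $V=\tau^{-k}P_x$ with $x\in\{a,b,n-1\}$.
This vertex is a sink or a source, so $e_x=[P_x]$ or $e_x=-\Phi[P_x]$.
Hence $[V]$ lies, up to sign, in the $\Phi$-orbit of $e_x$.

Now $e_{n-1}$ equals $y_{n-1}-y_{n-2}$ or $y_1-y_0$, while $e_a$ and $e_b$ have the form $\pm y\pm p$.
Since $y_{n-1}=-y_0$, Lemma~\ref{lem:Coxeter} shows that $[V]$ is, up to sign, one of
\[y_i-y_{i-1},\qquad y_{i-1}\pm p\qquad(1\le i\le n-1).\]
The positive root $y_{n-1}-y_{n-2}$ does not occur, because its image $y_0-y_1$ is negative and $V$ is not projective.
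In all other cases, \eqref{eq:tail} or \eqref{eq:forkineq} gives $\mu(\tau V)<\mu(V)$.
Theorem~\ref{thm:DGK} finishes the proof.
\end{proof}

\subsection{Roofs}

\begin{definition}
A \emph{datum} is a pair $(X,\ell)$, where $X\subset\RR$ is a finite set with minimum $-N$ and maximum $N>0$, and $\ell\ge0$, such that
\begin{itemize}
\item no step $[s,t]$ has $s+t=0$;
\item at most one point of $X$ lies in $[-\ell,\ell]$.
\end{itemize}
A \emph{roof} for $(X,\ell)$ is a continuous function $h\colon[-N,N]\to\RR$, affine on each step, such that
\begin{itemize}
\item[(R1)] the slope of $h$ strictly decreases at each point of $X\setminus\{\pm N\}$;
\item[(R2)] $\ell\,|h(s)+h(t)|<t\,h(s)-s\,h(t)$ for each step $[s,t]$;
\item[(R3)] $h(-N)+h(N)=0$.
\end{itemize}
\end{definition}

By \eqref{eq:weight}, the pair \eqref{eq:datum} is a datum in this sense.
Condition (R2) is a pair of linear inequalities for each step.
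If $h$ is a roof for $(X,\ell)$, then $x\mapsto h(-x)$ is a roof for $(-X,\ell)$.

\begin{corollary}\label{cor:roof}
If $\ell=0$, then $r$ is admissible.
If $\ell>0$, then $r$ is admissible if and only if its datum has a roof.
\end{corollary}
\begin{proof}
The vectors $y_1,\dots,y_{n-1},p$ form a basis of $K$, and $y_0=-y_{n-1}$.
So the rule $h(r(y_i))=\theta(y_i)$ identifies the forms $\theta$ with $\theta(p)=0$ with the functions on $X$ that satisfy (R3).
We extend such a function affinely over each step. Then \eqref{eq:tail} is (R1).
With $s=r(y_{i-1})$ and $t=r(y_i)$, the left side of \eqref{eq:forkineq} is
\[t\,h(s)-s\,h(t)\mp r(p)\big(h(s)+h(t)\big),\]
so \eqref{eq:forkineq} is (R2).

If $\ell>0$, we can arrange $\theta(p)=0$ by adding a multiple of $r$ to $\theta$, and this does not affect stability.
If $\ell=0$, the values $h(x)=N^2-x^2$ on $X$ give a roof, because then $t\,h(s)-s\,h(t)=(t-s)(N^2+st)>0$.
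\end{proof}

Assume from now on that $\ell>0$.
For a step $e=[s,t]$, let $\lambda_e<\nu_e$ be the two numbers
\begin{equation}\label{eq:bounds}
\frac{t-s-2\ell}{\ell(s+t)}\qquad\text{and}\qquad-\frac{t-s+2\ell}{\ell(s+t)}.
\end{equation}
The first is $\nu_e$ for a right step and $\lambda_e$ for a left step.
Thus \eqref{eq:critical} reads
\begin{equation}\label{eq:critical2}
\nu_e\le-1/N\quad\text{for a right step},\qquad \lambda_e\ge1/N\quad\text{for a left step}.
\end{equation}
The \emph{centre} $c\in X$ is the point that separates the left steps from the right steps. It satisfies $|c|<N$.
A function has \emph{tilt} $u$ on a step if it equals $A(1+ux)$ there for some $A>0$.

\begin{lemma}\label{lem:local}
Let $h$ be continuous and affine on each step, and let $e=[s,t]$ be a step.
\begin{enumerate}
\item Condition \textup{(R2)} holds on $e$ if and only if $h$ has a tilt $u\in(\lambda_e,\nu_e)$ on $e$.
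If $h$ has a tilt in $[\lambda_e,\nu_e]$, then \textup{(R2)} holds with $\le$, and its right side is positive.
\item If $e$ is a right step, then $t>\ell$ and $\lambda_e<-1/t<\nu_e$. If moreover $s>\ell$, then $\lambda_e<-1/s$.
If $e$ is a left step, then $\lambda_e<-1/s<\nu_e$.
\item Suppose that $h$ has tilts $u,u'$ and slopes $B,B'$ immediately to the left and to the right of a point $x\in X$.
Then $u'-u$ and $h(x)(B'-B)$ have the same sign.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $h(x)=A+Bx$ on $e$, then (R2) reads $\ell|2A+B(s+t)|<A(t-s)$.
This forces $A>0$, and we solve for $u=B/A$.

(2) For a right step we have $t>|s|$. Hence $t>\ell$, since otherwise both ends would lie in $[-\ell,\ell]$.
With $C=(t-s)/(\ell(s+t))>0$, we compute
\[
1+\lambda_et=-C(t+\ell),\qquad 1+\nu_et=C(t-\ell),\qquad 1+\lambda_es=-C(s-\ell).
\]
This gives the claims for right steps. The claim for left steps follows by reflection.

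(3) The two constant terms are $A=h(x)-Bx$ and $A'=h(x)-B'x$.
So $AA'(u'-u)=AB'-A'B=h(x)(B'-B)$.
\end{proof}

%=========================================================
\section{The general case: arbitrary weights}\label{sec:general}
%=========================================================

Fix a datum $(X,\ell)$ with $\ell>0$.
Let $g$ be the function that is affine on each step and equals $N^2-x^2$ on $X$.
It satisfies (R1) and vanishes at $\pm N$.

\subsection{Critical steps on neither side or on both sides}

\begin{proposition}\label{pp:easy}
If no step is critical, then a roof exists.
If some left step and some right step are critical, then no roof exists.
\end{proposition}
\begin{proof}
Suppose that no step is critical.
By \eqref{eq:critical2} and Lemma~\ref{lem:local}(2), the interval $(\lambda_e,\nu_e)$ contains $-1/N$ for every right step and $1/N$ for every left step.
So the concave function
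\[
h(x)=\min\Big\{\frac{N+x}{N+c},\ \frac{N-x}{N-c}\Big\}
\]
satisfies (R2) and (R3). Then $h+\delta g$ is a roof for small $\delta>0$.

Now let $h$ be a roof. By concavity, $h$ lies below the line $A(1+ux)$ of each of its steps.
On a critical right step we have $u<-1/N$, which gives $h(N)<0$.
Likewise a critical left step gives $h(-N)<0$.
Together these contradict (R3).
\end{proof}

\subsection{The extremal function}

Call the datum \emph{one-sided} if it has a critical right step and no critical left step.
We assume this in the present subsection and the next.

\begin{definition}
Define $z\in(0,N]$ by
\[-1/z=\min\{\nu_e\mid e\text{ is a right step}\}.\]
For each step $e$, put
\begin{equation}\label{eq:u}
u_e=\max\big(\{-1/z\}\cup\{\lambda_f\mid f=e,\text{ or $f$ lies between $c$ and $e$}\}\big).
\end{equation}
\end{definition}

Let $e^*=[s^*,t^*]$ be a right step with $\nu_{e^*}=-1/z$.
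Lemma~\ref{lem:local}(2) gives $\ell<t^*<z$. It also gives $\lambda_f<-1/t^*<-1/z$ for every step $f\subset[c,t^*]$.
The numbers $u_e$ weakly increase as $e$ moves away from $c$ on either side.
So the steps with $u_e=-1/z$ form an interval $[q,q']$, and
\[q\le c<t^*\le q'.\]

A step $e$ to the left of $q$ is a left step. Since no left step is critical, we have $-1/z<u_e<1/N$.
As $e\subset[-N,z)$, it follows that
\begin{equation}\label{eq:signleft}
1+u_ex>0\quad\text{on }e.
\end{equation}
For a step $e=[s,t]$ to the right of $q'$, we have $u_e=\lambda_f$ for some step $f=[s',t']$ with $\ell<q'\le s'\le s$.
Lemma~\ref{lem:local}(2) gives $-1/z<u_e<-1/s'\le-1/s$. Hence
\begin{equation}\label{eq:signright}
s>z\qquad\text{and}\qquad 1+u_ex<0\quad\text{on }e.
\end{equation}
In particular $q<z\le q'$, and $z<q'$ if $q'<N$.

\begin{definition}
The \emph{extremal function} $H$ is the continuous function on $[-N,N]$ that equals $1-x/z$ on $[q,q']$ and is a multiple of $1+u_ex$ on every other step $e$. Explicitly,
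\begin{equation}\label{eq:product}
\begin{aligned}
H(-N)&=\Big(1-\frac qz\Big)\prod_{e=[s,t]\subset[-N,q]}\frac{1+u_es}{1+u_et},\\
H(N)&=\Big(1-\frac{q'}z\Big)\prod_{e=[s,t]\subset[q',N]}\frac{1+u_et}{1+u_es}.
\end{aligned}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:H}
The function $H$ is positive on $[-N,z)$ and negative on $(z,N]$.
It is concave, so that $H(x)\le1-x/z$ everywhere.
On each step $e$ it has tilt $u_e$, and $u_e\in[\lambda_e,\nu_e]$.
\end{lemma}
\begin{proof}
By \eqref{eq:signleft} and \eqref{eq:signright}, $H$ is well defined, has the stated signs, and is a positive multiple of $1+u_ex$ on each step $e$.
Read from left to right, the tilt weakly decreases at the points $x\le q$ and weakly increases at the points $x\ge q'$.
Lemma~\ref{lem:local}(3) then gives concavity.

We have $u_e\ge\lambda_e$ by definition. The upper bound uses Lemma~\ref{lem:local}(2).
For a left step, $u_e<1/N\le-1/s<\nu_e$.
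For a right step inside $[q,q']$, $u_e=-1/z\le\nu_e$ by the choice of $z$.
For a step to the right of $q'$, \eqref{eq:signright} gives $u_e<-1/t<\nu_e$.
\end{proof}

\subsection{Critical steps on one side}

\begin{theorem}\label{thm:onesided}
A one-sided datum has a roof if and only if $H(-N)+H(N)>0$.
\end{theorem}
\begin{proof}
\textbf{Necessity.}
Let $h$ be a roof, with tilts $w_e\in(\lambda_e,\nu_e)$.
Since $h$ lies below the line of $e^*$ and $w_{e^*}<-1/z$, we have $h<0$ on $[z,N]$.
Then (R3) gives $h(-N)>0$.
Also $h(0)>0$, because $h$ has a tilt on a step containing $0$.
By concavity, $h>0$ on $[-N,0]$.

We claim that $w_e>u_e$ for every step $e$ not contained in $[q,q']$.
Write $u_e=\lambda_f$ with $f$ as in \eqref{eq:u}. Since $\lambda_f>-1/z$, the step $f$ is not contained in $[q,q']$ either.
If $e$ lies to the left of $q$, then the points of $X$ between $e$ and $f$ are negative, so $h$ is positive there.
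If $e$ lies to the right of $q'$, then these points exceed $z$, so $h$ is negative there.
In both cases (R1) and Lemma~\ref{lem:local}(3) give
\[w_e\ge w_f>\lambda_f=u_e,\]
as claimed.

On such a step, $h/H$ is a positive multiple of $(1+w_ex)/(1+u_ex)$, whose derivative is $(w_e-u_e)/(1+u_ex)^2>0$. Therefore
\begin{equation}\label{eq:monotone}
h/H\ \text{ is increasing on every step not contained in }[q,q'].
\end{equation}
As $x$ increases to $z$, the ratio $h/H$ tends to $-\infty$.
So it attains a maximum $\kappa$ on $[q,z)$, say at $x_*$.
By \eqref{eq:monotone},
\begin{equation}\label{eq:left}
0<h(-N)\le\kappa H(-N).
\end{equation}
In particular $\kappa>0$.

The function $h(x)-\kappa(1-x/z)$ is concave. It vanishes at $x_*<z$ and is negative at $z$.
It is therefore negative on $[z,N]$, so $h(q')<\kappa H(q')$.
If $q'<N$, then $H<0$ on $[q',N]$, and \eqref{eq:monotone} gives $h(N)/H(N)\ge h(q')/H(q')>\kappa$.
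Thus, whether $q'=N$ or $q'<N$,
\begin{equation}\label{eq:right}
h(N)<\kappa H(N).
\end{equation}
Adding \eqref{eq:left} and \eqref{eq:right} and using (R3), we obtain $H(-N)+H(N)>0$.

\textbf{Sufficiency.}
Take $\ell'>\ell$ close to $\ell$.
Then $(X,\ell')$ is still a datum, and it is still one-sided by \eqref{eq:critical}.
Let $H'$ be its extremal function.
By Lemmas~\ref{lem:H} and~\ref{lem:local}(1), $H'$ satisfies the weak form of (R2) for $\ell'$, with positive right sides.
So it satisfies (R2) strictly for $\ell$.
The function $H$ satisfies the weak form for $\ell$, and both functions are concave.

Choose $\delta>0$ small and then $\delta'>0$ smaller still. The function
\[h=H+\delta H'+\delta'g\]
satisfies (R1), (R2) and $h(-N)+h(N)>0$.
Now lower the single value $h(N)$ until (R3) holds.
This preserves (R1) and affects only the last step $[s,N]$, where (R2) reads
\[
(s+\ell)h(N)<(N-\ell)h(s),\qquad (s-\ell)h(N)<(N+\ell)h(s).
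\]
Since $t^*<z\le N$, we have $s\ge t^*>\ell$.
Both inequalities are therefore preserved, and we obtain a roof.
\end{proof}

Corollary~\ref{cor:roof}, Proposition~\ref{pp:easy} and Theorem~\ref{thm:onesided} together prove Theorem~\ref{thm:main}.
Note that no step is critical when $\ell=0$.

\subsection{Two estimates}

\begin{lemma}\label{lem:estimate}
Let $(X,1)$ be a one-sided datum that has a roof.
\begin{enumerate}
\item If a left step of length at most $2$ has right end $-d$, then $N<2z+d$.
\item If $[s,s+1]$ is a step with $s\ge2z$, then $N<4z+s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use $H(-N)+H(N)>0$ and $H(x)\le1-x/z$.

(1) The given step has $\lambda_e\ge0$. So $H$ has non-negative tilts on $[-N,-d]$ and is weakly increasing there.
Hence $0<H(-d)+H(N)\le2+(d-N)/z$.

(2) The weak form of (R2) gives $(s-1)H(s+1)\le(s+2)H(s)$. As $s\ge2z>2$, we get
\[
H(s+1)-H(s)\le\frac{3H(s)}{s-1}\le-\frac{3(s-z)}{z(s-1)}<-\frac3{2z}.
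\]
By concavity, $H(N)<1-s/z-3(N-s)/(2z)$.
Adding $H(-N)\le1+N/z$ gives $0<2-(N-s)/(2z)$.
\end{proof}

\begin{corollary}\label{cor:weights}
For $n\ge7$, every quiver of type $D_n$ has a weight that is not admissible.
\end{corollary}
\begin{proof}
We choose the numbers \eqref{eq:weight} so that $\ell=1$, taking $r(v_0)=0$ if the fork is serial.
Consider the $n-2$ points of $X\setminus\{\pm N\}$. Their signs do not depend on the remaining choices.

Suppose that at least two of them are $\ge0$ and at least two are $\le0$.
Choose $r(v_{n-2})<2$. Then there is a step inside $[0,2)$ and a step inside $(-2,0]$.
Both are critical when $N$ is large, so $r$ is not admissible.

Otherwise, up to reflection, at least $n-3\ge4$ of these points exceed $1$.
Let $s_1<t_1<s_2<t_2$ be four consecutive ones.
We may choose the weight so that $t_1=s_1+1$, $t_2=s_2+1$ and $s_2\ge2(s_1+t_1)$.
Take $N\ge4(s_1+t_1)+s_2$. Then $[s_1,t_1]$ is critical.
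If $r$ were admissible, the datum would be one-sided with $z\le s_1+t_1$.
This contradicts Lemma~\ref{lem:estimate}(2) for the step $[s_2,t_2]$.
\end{proof}

%=========================================================
\section{The standard case: Reineke's conjecture}\label{sec:standard}
%=========================================================

Let $r=\dim$. Then $r(v_k)=k$ for $0\le k\le n-1$.

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:Reineke}]
A parallel fork has $\ell=0$, so Corollary~\ref{cor:roof} applies.
A serial fork has
\begin{equation}\label{eq:standard}
\ell=1,\qquad N=n-1,\qquad X=\{-N,0,N\}\cup\{\eps_kk\mid2\le k\le n-2\}.
\end{equation}
A critical step has length less than $2$. Since $\pm1\notin X$, it has the form $\pm[j-1,j]$ with $j\ge3$.
For such a step, \eqref{eq:critical} says $2j-1\le N$, that is, $j\le n/2$.
In this range, $[j-1,j]$ is a step exactly when $j$ is an outward transit vertex.
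Similarly, $-[j-1,j]$ is a step exactly when $j$ is an inward transit vertex.
Now apply Theorem~\ref{thm:main}.
\end{proof}

In the last case of Theorem~\ref{thm:Reineke}, we reverse all the signs $\eps_k$ if the transit vertices in question are inward.
Let $j$ be the smallest transit vertex. The ingredients of \eqref{eq:u} and \eqref{eq:product} are then
\[
c=0,\qquad z=2j-1,\qquad
\lambda_{[s,t]}=-\frac{t-s+2}{s+t},\qquad
\lambda_{[-t,-s]}=\frac{2-(t-s)}{s+t}\qquad(0\le s<t).
\]

\begin{example}
Take a serial fork with $(\eps_2,\eps_3,\eps_4,\eps_5)=(1,1,-1,-1)$.
For $n\ge10$ the conjecture fails, because $3$ is outward and $5$ is inward.
For $n=9$ we find $z=5$, $q=-4$ and $q'=8$, and $u_e=1/9$ on $[-8,-4]$. So
\[H(-8)+H(8)=\tfrac9{25}-\tfrac35<0,\]
and the conjecture fails again.
This gives a proof by hand that counterexamples exist for every $n\ge9$, as reported in \cite{DGK}.
\end{example}

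\begin{example}\label{ex:linear}
Take a serial fork with all $\eps_k=1$.
For $n\le5$ no step is critical.
For $n\ge6$ we have $z=5$ and $H(-N)=1+N/5$.
If $N\le8$, then $H(N)=1-N/5$ and the conjecture holds.
If $N>8$, then $q'=8$ and
\[
H(N)=-\frac35\prod_{s=8}^{N-1}\frac{s+2}{s-1}=-\frac{N^3-N}{840}.
\]
Therefore
\[
H(-N)+H(N)=\frac{(15-N)(N+7)(N+8)}{840}.
\]
So the conjecture holds for this quiver if and only if $n\le15$.
\end{example}

\subsection{Counting orientations}

\begin{proposition}\label{pp:quarter}
Suppose that $Q$ has a serial fork and satisfies Reineke's conjecture.
Then every transit vertex $j$ satisfies $n\le\max\{56,\,4j+1\}$.
\end{proposition}
\begin{proof}
We may assume that $j$ is the smallest transit vertex and that $j\le n/2$.
After a reflection, the datum is one-sided, with $z=2j-1$.
The signs $\eps_2,\dots,\eps_{j-1}$ alternate and end with $\eps_{j-1}=1$.

If $j$ is even, then $[-2,0]$ is a step. Lemma~\ref{lem:estimate}(1) gives $N<2z$, so $n\le4j-2$.
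If $j\ge7$ is odd, then $[-5,-3]$ is a step. The same lemma gives $N<2z+3$, so $n\le4j+1$.

Finally let $j\in\{3,5\}$, and suppose that $N\ge6z+2$.
Consider the four signs $\eps_{2z},\dots,\eps_{2z+3}$.
If two consecutive ones equal $1$, then there is a step $[s,s+1]$ with $2z\le s\le2z+2$. Lemma~\ref{lem:estimate}(2) gives $N<6z+2$.
If not, two of them at distance at most $2$ equal $-1$. Then Lemma~\ref{lem:estimate}(1) applies with $d\le2z+2$ and gives $N<4z+2$.
Both conclusions contradict the assumption. Hence $n=N+1\le6z+2\le56$.
\end{proof}

The factor $4$ cannot be lowered.
Let $j\ge4$ be even, let $n=4j-2$, and let $j$ be the only transit vertex.
Then $N=2z-1$, all left steps have $u_e=0$, and $q'=N-1$.
Formula \eqref{eq:product} gives $H(-N)=1$ and $H(N)=-(2z-4)/(2z-3)$, so the conjecture holds.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
There are $2^{n-2}$ orientations with a parallel fork, and all of them satisfy the conjecture.
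There are also $2^{n-2}$ orientations with a serial fork.
Among these, each requirement that a given vertex $j$ is not a transit vertex halves the count, since it fixes $\eps_j$ in terms of $\eps_{j-1}$.

By Theorem~\ref{thm:Reineke}, imposing this for $3\le j\le n/2$ is sufficient for the conjecture.
These are $\lfloor n/2\rfloor-2$ requirements, which leave $2^{\lceil n/2\rceil}$ orientations.
For $n\ge57$, Proposition~\ref{pp:quarter} shows that imposing it for $3\le j<(n-1)/4$ is necessary.
These are at least $(n-1)/4-3$ requirements, which leave at most $2^{(3n+5)/4}$ orientations.
\end{proof}

\end{document}
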